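\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Ls}{L^2_\sigma}
\newcommand{\V}{V_\sigma}
\newcommand{\g}{\mathbf g}
\newcommand{\n}{\mathbf n}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Marangoni flows with partial dissipation]{Global well-posedness for a two-dimensional Navier-Stokes-Cahn-Hilliard-Boussinesq system with singular potential and partial dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a Navier-Stokes-Cahn-Hilliard-Boussinesq system with Marangoni stress and logarithmic potential in a smooth bounded planar domain. Its global well-posedness is known when the viscosity and the thermal conductivity are both bounded away from zero. We show that one of the two dissipations is enough. For positive viscosity, an arbitrary nonnegative conductivity and a merely bounded initial temperature, we construct global weak solutions. If the viscosity is constant, they are unique and depend H\"older continuously on the data and on the conductivity. We also obtain unique global strong solutions, uniformly separated from the pure states, for constant viscosity and zero conductivity, and for zero viscosity and positive conductivity. No smallness is assumed. When both dissipations vanish, even local existence fails in Sobolev spaces.
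\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb R^2$ be a smooth bounded domain with outer normal $\n$. This paper concerns the system
\begin{gather}
u_t+u\cdot\nabla u-\nabla\cdot(2\nu(\theta)\mathcal Du)+\nabla p=-\nabla\cdot(\lambda(\theta)\nabla\phi\otimes\nabla\phi)+\theta\g,\qquad\nabla\cdot u=0,\label{NS}\\
\phi_t+u\cdot\nabla\phi=\Delta\mu,\qquad\mu=-\Delta\phi+W'(\phi),\label{CH}\\
\theta_t+u\cdot\nabla\theta=\Delta K(\theta),\qquad K(\theta)=\int_0^\theta\kappa(s)\,ds,\label{heat}
\end{gather}
with the initial and boundary conditions
\begin{equation}\label{bc}
\begin{gathered}
(u,\phi,\theta)|_{t=0}=(u_0,\phi_0,\theta_0),\qquad \partial_\n\phi=\partial_\n\mu=K(\theta)=0\ \text{ on }\partial\Omega,\\
u=0\text{ on }\partial\Omega\ \text{ if }\nu>0,\qquad u\cdot\n=0\text{ on }\partial\Omega\ \text{ if }\nu\equiv0.
\end{gathered}
\end{equation}
It is a diffuse interface model for two-phase flow driven by the thermal Marangoni effect \cite{SLX}. The unknowns are the velocity $u$, the pressure $p$, the order parameter $\phi$, the chemical potential $\mu$ and the relative temperature $\theta$. The coefficients $\nu$ and $\kappa$ are the viscosity and the conductivity, $\mathcal Du$ is the symmetric gradient, and $\g$ is a constant vector. The isotropic capillary stress and the constant part of the buoyancy have been absorbed in $p$. The boundary condition on $K(\theta)$ reads $\theta=0$ if $\kappa>0$, and it is void if $\kappa\equiv0$. The surface tension and the potential are
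\[
\lambda(\theta)=\lambda_0(a-b\theta),\qquad W(\phi)=F(\phi)-\tfrac B2\phi^2,\qquad F(\phi)=\tfrac A2\sum_\pm(1\pm\phi)\ln(1\pm\phi),
\]
where $\lambda_0,a>0$, $b\in\mathbb R$ and $0<A<B$.

Chen \cite{Chen} proved that \eqref{NS}--\eqref{bc} has a unique global weak solution for $\theta_0\in L^\infty\cap H_0^1$, and that regular data give a strong, strictly separated solution. Constant surface tension and conductivity had been treated in \cite{GP}. Chen and Wu \cite{CW} extended the existence of weak solutions to bounded temperatures, unmatched densities, variable mobility and three dimensions, with uniqueness in the plane under further assumptions. These works require positive lower bounds for both $\nu$ and $\kappa$. In \cite{Chen,CW} the viscosity absorbs the Marangoni stress in the energy balance, and the conductivity provides the compactness and regularity of $\theta$.

For the planar Boussinesq equations one dissipation suffices \cite{Chae,HL}, and finite energy solutions are unique without conductivity \cite{DP}. Zhao \cite{Zhao} obtained global classical solutions of the inviscid Cahn-Hilliard-Boussinesq system with a regular potential and constant surface tension. An isothermal inviscid Allen-Cahn model with logarithmic potential was studied in \cite{GGW}. In none of these models does the force contain a derivative of the temperature, as the Marangoni force does.

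We remove the lower bounds on $\kappa$ and on $\nu$ in turn, and show that they cannot both be removed. We prove:
\begin{enumerate}
\item (Theorem \ref{T1}) existence, uniform bounds and instantaneous separation of weak solutions for all continuous $\nu>0$, $\kappa\ge0$ and all $\theta_0\in L^\infty$;
\item (Theorem \ref{T2}) their uniqueness and H\"older stability for constant $\nu$ and every $\kappa\ge0$;
\item (Theorem \ref{T3}) existence, uniqueness and uniform separation of global strong solutions, both for constant $\nu>0$ with $\kappa\equiv0$, and for $\nu\equiv0$ with $\kappa>0$;
\item (Theorem \ref{T4}) local nonexistence in Sobolev spaces when $\nu\equiv\kappa\equiv0$ and $b\ne0$.
\end{enumerate}
Thus every pair of constant coefficients $\nu,\kappa\ge0$ is covered. We do not prove uniqueness when $\nu$ is nonconstant and $\kappa$ has zeros. Nor do we treat viscosities that vanish only at some temperatures.

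The main tool is an endpoint estimate for the capillary stress (Lemma \ref{key}):
\[
\|\nabla\phi\otimes\nabla\phi\|_{L^\infty\cap H^1}\le C(1+\|\nabla\mu\|_{L^2}).
\]
The left side is quadratic in $\phi$, but the right side is linear in $\nabla\mu$. Hence the Marangoni force can be controlled without viscosity. In the inviscid case we also need a separation estimate that involves no derivative of the velocity (Lemma \ref{sep}).

For degenerate $\kappa$, we obtain compactness of the temperature by a logarithmic average over scales, an idea of Ben Belgacem and Jabin \cite{BJ}. For uniqueness we combine the dual norms of \cite{GMT,Chen} with Yudovich's argument \cite{Yud} applied to $\theta$ in $H^{-1}$, as in \cite{LLT}. The required bound on $\nabla u$ comes from subtracting the stationary Stokes response to the stress. This is analogous to the change of unknown in \cite{HKR}. The nonexistence proof follows the principle that solvability forces extra regularity on the unstable part of the data; see \cite{Met}.

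\textit{Plan of the paper.} Section 2 collects the tools and states the results. Sections 3 and 4 treat weak and strong solutions, and Section 5 the case without dissipation. Two elliptic estimates are proved in the appendices.

\section{Preliminaries}
\subsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L^2$. The closures in $L^2$ and $H^1$ of the compactly supported smooth solenoidal fields are $\Ls$ and $\V$. Let $\PP$ be the Leray projection, $S$ the Stokes operator, $\Delta_D$ the Dirichlet Laplacian, and $\N$ the inverse of $-\Delta$ with Neumann conditions on functions of zero mean. We use the norms
\[
\|u\|_{\V'}=\|\nabla S^{-1}u\|,\qquad\|f\|_*=\|\nabla\N f\|,\qquad\|\theta\|_{-1}=\|\nabla(-\Delta_D)^{-1}\theta\|.
\]
Set $\nabla^\perp=(-\partial_2,\partial_1)$, $\curl=\nabla^\perp\cdot$, $Q_T=\Omega\times(0,T)$, $\lambda_*=\lambda_0a$ and $\lambda'=-\lambda_0b$. The space $W_4^{2,1}(Q_T)$ is $L^4(0,T;W^{2,4})\cap W^{1,4}(0,T;L^4)$. Throughout,
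\[
\Sigma=\nabla\phi\otimes\nabla\phi,\qquad M=1+\|\nabla\mu\|,\qquad E(\phi)=\int_\Omega\tfrac12|\nabla\phi|^2+W(\phi).
\]
We call $\phi_0\in H^1$ \emph{admissible} if $|\phi_0|\le1$ and its mean satisfies $|\overline{\phi_0}|<1$. We call it \emph{regular} if also $\phi_0\in H^2$, $\partial_\n\phi_0=0$ and $\mu_0=-\Delta\phi_0+W'(\phi_0)\in H^1$.

\subsection{Useful inequalities}
With $C$ independent of $p\in[2,\infty)$, one has
\begin{equation}\label{GN}
\|f\|_p\le C\sqrt p\,\|f\|^{2/p}\|f\|_{H^1}^{1-2/p},\qquad \|v\|_{W^{1,p}}\le Cp(\|\curl v\|_p+\|v\|)\quad(v\in\Ls).
\end{equation}
The next lemma is known; see \cite{GMT,HW} and \cite[Section 3.1, Appendix C]{Chen}.

\begin{lemma}\label{known}
Let $\phi$ be regular, $|\overline\phi|\le m_0<1$ and $2\le p<\infty$. Then
\[
\|\mu\|_{H^1}+\|\phi\|_{W^{2,p}}+\|F'(\phi)\|_p\le C(m_0,p)M.
\]
Moreover $\|\phi\|_\infty\le1-\delta$ and $\|\phi\|_{H^3}\le1/\delta$, with $\delta>0$ depending only on $m_0$ and an upper bound for $M$.
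\end{lemma}

The following two lemmas are proved in the appendices.

\begin{lemma}\label{key}
Under the assumptions of Lemma \ref{known},
\[
\|\Sigma\|_\infty+\|\nabla\Sigma\|+\|\nabla\phi\|_6^3\le CM,\qquad\|\nabla\Sigma\|_4\le CM^{3/2}.
\]
\end{lemma}

\begin{lemma}\label{stokes}
Let $G\in L^\infty$, and let $z\in\V$ satisfy $(\nabla z,\nabla v)=(G,\nabla v)$ for all $v\in\V$. Then $\|\nabla z\|_p\le Cp\|G\|_\infty$ for all $p\ge2$.
\end{lemma}

We use Yudovich's argument in the following form.

\begin{lemma}\label{ode}
Let $0\le y\le L$ be absolutely continuous on $[0,T]$ and $0\le J\in L^1(0,T)$. Suppose that for each $p\ge2$ there is $\Gamma_p\ge0$ with
\[
y'\le Jy+\Gamma_py^{1-1/p},\qquad\int_I\Gamma_p\le p\Big(\int_IJ\Big)^{1/2}\quad\text{for all intervals }I\subset[0,T].
\]
Then $y(t)\le Cy(0)^\alpha$, where $C,\alpha>0$ depend only on $L$ and $\int_0^TJ$.
\end{lemma}
\begin{proof}
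On an interval $I=[t_0,t_1]$ with $\int_IJ\le1/16$, Gronwall's lemma for $(y+\eps)^{1/p}$ gives, as $\eps\to0$, the bound $y\le2(y(t_0)^{1/p}+1/4)^p$. If $0<y(t_0)\le1/16$, choose $p$ with $4^{-p}=y(t_0)$. If $y(t_0)=0$, let $p\to\infty$. Otherwise use $y\le L$. In each case $y\le(2+4L)y(t_0)^{1/2}$ on $I$. Finitely many such intervals cover $[0,T]$.
\end{proof}

Next consider \eqref{CH} with a prescribed drift $v\in L^\infty(0,T;\Ls)$ and admissible $\phi_0$. There is a weak solution, in the class of Definition \ref{def} below, which conserves $\overline\phi$ and satisfies
\begin{equation}\label{CHen}
2E(\phi(t))+\int_0^t\|\nabla\mu\|^2\le2E(\phi_0)+\int_0^t\|v\|^2 .
\end{equation}
If $v\in L^2(0,T;\V)$ this follows from \cite[Theorem 6]{Abels}. The general case follows by projecting $v$ on Stokes eigenfunctions and passing to the limit with \eqref{CHen} and Lemma \ref{known}.

Given two solutions with drifts $v_1,v_2$, put $\phi=\phi_1-\phi_2$ and $\tilde\phi=\phi-\overline\phi$, and test the difference of the equations by $\N\tilde\phi$. The monotonicity of $F'$, Lemma \ref{known} and the interpolation inequality
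\begin{equation}\label{interp}
\|f\|^2+\|f\|_4\|\nabla\N f\|_4\le C\|f\|_*\|\nabla f\|\qquad(\overline f=0)
\end{equation}
give, for every $\eps>0$,
\begin{equation}\label{CHdiff}
\ddt\|\tilde\phi\|_*^2+\|\nabla\phi\|^2\le\eps\|v_1-v_2\|^2+C_\eps(1+\|v_1\|^2)\|\tilde\phi\|_*^2+C|\overline\phi|(M_1+M_2).
\end{equation}
In particular the solution is unique. If $\phi_0$ is regular and $v\in L^2(0,T;\V)$, then \cite[Theorem 2.4]{AGG} gives
\begin{equation}\label{AGG}
\|M\|_{L^\infty(0,T)}^2+\int_0^T\|\nabla\phi_t\|^2\le CM(0)^2,
\end{equation}
with $C$ depending only on $\Omega$, $W$, $\overline{\phi_0}$ and $\int_0^T\|\nabla v\|^2$. Finally, Lemma \ref{known} and elliptic regularity show that, with corresponding bounds,
\begin{equation}\label{boot}
M\in L^\infty(0,T),\ \ \phi_t,v\in L^2(0,T;H^1)\quad\Longrightarrow\quad\mu\in L^2(0,T;H^3),\ \ \phi\in L^2(0,T;H^4).
\end{equation}

\subsection{Main results}
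\begin{definition}[Weak solutions]\label{def}
Let $\nu>0$. A weak solution on $[0,T]$ consists of
\begin{align*}
&u\in L^\infty(0,T;\Ls)\cap L^2(0,T;\V)\cap H^1(0,T;\V'),\\
&\phi\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;(H^1)'),\qquad\mu\in L^2(0,T;H^1),\\
&\theta\in L^\infty(Q_T)\cap H^1(0,T;H^{-1}),\qquad K(\theta)\in L^2(0,T;H^1_0),
\end{align*}
which take the initial values, satisfy $|\phi|<1$, $\partial_\n\phi=0$ and $\mu=-\Delta\phi+W'(\phi)$ almost everywhere, and obey
\begin{gather*}
\langle u_t,v\rangle+(u\cdot\nabla u,v)+(2\nu(\theta)\mathcal Du,\nabla v)=(\lambda(\theta)\Sigma,\nabla v)+(\theta\g,v),\\
\langle\phi_t,\xi\rangle=(\phi u-\nabla\mu,\nabla\xi),\qquad\langle\theta_t,\psi\rangle=(\theta u-\nabla K(\theta),\nabla\psi)
\end{gather*}
for all $v\in\V$, $\xi\in H^1$, $\psi\in H_0^1$ and almost every $t$.
\end{definition}

\begin{thm}[Global weak solutions]\label{T1}
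Let $\nu>0$ and $\kappa\ge0$ be continuous. For $u_0\in\Ls$, admissible $\phi_0$ and $\theta_0\in L^\infty$, there is a global weak solution with $|\theta|\le\|\theta_0\|_\infty$ and
\begin{equation}\label{unif}
\sup_{t\ge0}\Big(\|u(t)\|^2+\|\phi(t)\|_{H^1}^2+\int_t^{t+1}\big(\|\nabla u\|^2+\|\mu\|_{H^1}^2\big)\Big)\le C.
\end{equation}
For each $\tau>0$ there is $\delta>0$ such that $\|\phi(t)\|_\infty\le1-\delta$ for all $t\ge\tau$. The constants $C$ and $\delta$ are independent of $\kappa$.
\end{thm}

\begin{thm}[Continuous dependence]\label{T2}
Let $\nu>0$ be constant. For $i=1,2$, let $(u_i,\phi_i,\mu_i,\theta_i)$ be weak solutions on $[0,T]$ with continuous conductivities $\kappa_i\ge0$, data as in Theorem \ref{T1}, and $|\theta_i|\le R$. Put $(u,\phi,\theta)=(u_1-u_2,\phi_1-\phi_2,\theta_1-\theta_2)$ and
\[
y=\|u\|_{\V'}^2+\|\phi-\overline\phi\|_*^2+\|\theta\|_{-1}^2+|\overline\phi|+\max_{[-R,R]}|K_1-K_2|.
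\]
Then $y(t)\le Cy(0)^\alpha$ on $[0,T]$. In particular, weak solutions are unique. Apart from the fixed parameters, $C,\alpha>0$ depend only on $T$, $R$, the initial energies and means, and an upper bound for $\kappa_i$ on $[-R,R]$.
\end{thm}

Taking $\kappa_1\equiv\eps$ and $\kappa_2\equiv0$ gives the vanishing conductivity limit with an algebraic rate.

\begin{thm}[Global strong solutions]\label{T3}
Let $\phi_0$ be regular. In each case below, \eqref{NS}--\eqref{bc} has a unique global solution which, for every $T>0$, has the stated regularity of $u,\theta$ and satisfies
\[
\phi\in L^\infty(0,T;H^3)\cap L^2(0,T;H^4)\cap H^1(0,T;H^1),\qquad\mu\in L^\infty(0,T;H^1)\cap L^2(0,T;H^3).
\]
\begin{enumerate}
\item[(i)] Let $\nu>0$ be constant, $\kappa\equiv0$, $u_0\in\V$ and $\theta_0\in W^{1,q}$ with $q>2$. Then
\[
u\in L^2(0,T;H^2\cap\V)\cap H^1(0,T;\Ls)\cap L^1(0,T;W^{1,\infty}),\qquad\theta\in L^\infty(0,T;W^{1,q}).
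\]
\item[(ii)] Let $\nu\equiv0$, $0<\kappa\in C^2(\mathbb R)$, $u_0\in\Ls$, $\curl u_0\in L^\infty$ and $\theta_0\in H^2\cap H_0^1$. Then
\[
u\in W^{1,\infty}(0,T;\Ls),\qquad\curl u\in L^\infty(Q_T),\qquad\theta\in W^{2,1}_4(Q_T).
\]
\end{enumerate}
In both cases $\|u(t)\|+\|\phi(t)\|_{H^3}\le C$ and $\|\phi(t)\|_\infty\le1-\delta$ for all $t\ge0$, for some $C,\delta>0$.
\end{thm}

\begin{thm}[Nonexistence without dissipation]\label{T4}
Let $\nu\equiv\kappa\equiv0$, $b\neq0$, and let $r,s\ge10$ be real. Let $u^*,\phi^*,\theta^*$ be smooth, with $\nabla\cdot u^*=0$ and $|\phi^*|<1$. Suppose that $\nabla\phi^*$ and $\nabla\theta^*$ are both nonzero at some point $x_0$ of an open disc $\mathcal O\Subset\Omega$. Then there are $(u_0,\theta_0)$, with $\nabla\cdot u_0=0$ and with $(u_0-u^*,\theta_0-\theta^*)$ supported in $\mathcal O$ and arbitrarily small in $H^r\times H^s$, that have the following property. For no $T>0$ do \eqref{NS}--\eqref{heat} have a continuous solution on $\overline{\mathcal O}\times[0,T]$ with initial value $(u_0,\phi^*,\theta_0)$ and
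\[
(u,\phi,\theta)\in L^\infty\big(0,T;H^r(\mathcal O)\times H^{r+2}(\mathcal O)\times H^s(\mathcal O)\big).
\]
\end{thm}

This statement is local and allows any pair $r,s\ge10$. So the failure comes neither from compatibility conditions at the boundary nor from a mismatch between the spaces for $u$ and $\theta$.

\section{Global Weak Solutions}
\subsection{Existence}
We prove Theorem \ref{T1}.

\subsubsection{Approximate solutions and a priori estimates}
Let $R=\|\theta_0\|_\infty$. Choose smooth positive functions $\nu_n,\kappa_n$, constant near $\pm\infty$, that converge to $\nu,\kappa$ uniformly on $[-R,R]$. Choose $\theta_0^n\in C_c^\infty(\Omega)$ with $|\theta_0^n|\le R$ and $\theta_0^n\to\theta_0$ in $L^2$. For these coefficients and data, the existence theorem of \cite{Chen} gives a global weak solution with $\theta^n\in L^2(0,T;H^2)\cap H^1(0,T;L^2)$ for every $T$. We often omit the index $n$.

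Testing \eqref{heat} by $(\pm\theta-R)_+$ and by $\theta$ shows that $|\theta|\le R$ and that $K_n(\theta^n)$ is bounded in $L^2(0,T;H_0^1)$. Since $(\Sigma,\nabla u)=-(\phi u,\nabla\mu)$, the energy $\mathcal E=\frac12\|u\|^2+\lambda_*E(\phi)$ satisfies
\begin{equation}\label{energy}
\ddt\mathcal E+\lambda_*\|\nabla\mu\|^2+\int_\Omega2\nu(\theta)|\mathcal Du|^2=\lambda'(\theta\Sigma,\nabla u)+(\theta\g,u).
\end{equation}
By Lemma \ref{key}, the right side is at most $CM^{2/3}\|\nabla u\|$, and $\mathcal E\le C(M^2+\|\nabla u\|^2)$. Korn's and Young's inequalities give $\mathcal E'+c(\mathcal E+M^2+\|\nabla u\|^2)\le C$. This proves \eqref{unif}, uniformly in $n$ and $\kappa$. Lemma \ref{known} and the equations then bound all the norms in Definition \ref{def} uniformly in $n$.

\subsubsection{Compactness of the temperature}
We claim that $(\theta^n)$ is precompact in $L^1(Q_T)$. Let $\rho$ be a radial mollifier supported in the unit disc and $\rho_\eps=\eps^{-2}\rho(\cdot/\eps)$. Let $\eta\in C_c^\infty(\Omega;[0,1])$ and $\eps<\eps_0<\min\{1,\operatorname{dist}(\operatorname{supp}\eta,\partial\Omega)\}$. Put
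\[
d(x,h)=|\theta(x+h)-\theta(x)|,\qquad H_\eps(t)=\iint\eta(x)\rho_\eps(h)\,d(x,h)\,dh\,dx .
\]
Since $K_n$ is strictly increasing, Kato's inequality gives
\[
d_t+u(x)\cdot\nabla_xd+(u(x+h)-u(x))\cdot\nabla_hd\le\Delta_x|K_n(\theta(x+h))-K_n(\theta(x))|.
\]
Therefore
\begin{equation}\label{H}
H_\eps'\le2R\int_\Omega|u||\nabla\eta|+C_\eta\eps\|\nabla K_n(\theta)\|+\mathcal C_\eps,
\end{equation}
where $\mathcal C_\eps=\iint\eta(x)\nabla\rho_\eps(h)\cdot(u(x+h)-u(x))\,d(x,h)\,dh\,dx$. We show that
\begin{equation}\label{square}
\int_0^{\eps_0}|\mathcal C_\eps|^2\frac{d\eps}\eps\le C\|\nabla u\|^2 .
\end{equation}
Extend $u$ by zero and put $u_\eps=\rho_\eps*u$. Replacing $u(x+h)-u(x)$ by $h\cdot\nabla u_\eps(x)$ changes $\mathcal C_\eps$ by at most $Ce_\eps$, where
\[
e_\eps^2:=\eps^{-2}\sup_{|h|\le\eps}\|u(\cdot+h)-u-h\cdot\nabla u_\eps\|^2\le C\int\min\{\eps|\xi|,(\eps|\xi|)^{-1}\}^2|\xi|^2|\hat u|^2\,d\xi .
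\]
Thus $e_\eps$ satisfies \eqref{square}.

In the remaining term, $\nabla\cdot u_\eps=0$ allows us to replace $h\otimes\nabla\rho_\eps(h)$ by its traceless part $L_\eps=\eps^{-2}L(\cdot/\eps)$. The kernel $L$ is smooth, even and compactly supported, and has zero integral. Let $\chi_s$ be the indicator of $\{x\in\Omega:\theta>s\}$. Then
\[
d(x,h)=\int_{-R}^R\big[\chi_s(x)+(1-2\chi_s(x))\chi_s(x+h)\big]\,ds .
\]
So the remaining term is bounded by $\|\nabla u\|\int_{-R}^R\|L_\eps*\chi_s\|\,ds$. By Plancherel's theorem, $\int_0^\infty\|L_\eps*\chi_s\|^2d\eps/\eps\le C|\Omega|$. This proves \eqref{square}.

Consequently, for each $n$ there is $\eps_n\in(\eps_0^2,\eps_0)$ with $\int_0^T|\mathcal C_{\eps_n}|\le C|\ln\eps_0|^{-1/2}$. Take $\eta=1$ outside a boundary strip of width $\ell$, with $|\nabla\eta|\le C/\ell$. Hardy's inequality gives $\int|u||\nabla\eta|\le C\ell^{1/2}\|\nabla u\|$. By \eqref{H},
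\[
\|\theta^n-\eta\,(\rho_{\eps_n}*\theta^n)\|_{L^1(Q_T)}\le C\big(\ell^{1/2}+H_{\eps_n}(0)+C_\eta\eps_0+|\ln\eps_0|^{-1/2}\big).
\]
Since $(\theta_0^n)$ converges in $L^1$, the right side is arbitrarily small, uniformly in $n$, if we choose first $\ell$ and then $\eps_0$. For fixed $\ell$ and $\eps_0$, the functions $\eta(\rho_{\eps_n}*\theta^n)$ are bounded in $H^1(Q_T)$, because $\theta^n_t$ is bounded in $L^2(0,T;H^{-1})$. The claim follows.

\subsubsection{Passage to the limit and separation}
Along a diagonal subsequence, $\theta^n\to\theta$ almost everywhere. By the Aubin--Lions lemma, $u^n\to u$ in $L^2(Q_T)$ and $\phi^n\to\phi$ in $L^2(0,T;W^{1,4})$. The bound on $F'(\phi^n)$ in $L^2(Q_T)$ gives $|\phi|<1$ almost everywhere and $F'(\phi^n)\rightharpoonup F'(\phi)$. We can therefore pass to the limit in every term, and \eqref{unif} is inherited.

For any weak solution, $\phi(s)$ is regular for almost every $s$, and \eqref{AGG} applies with initial time $s$. For the solution just constructed, it gives $M(t)^2\le CM(s)^2$ for almost all $s<t<s+1$, with $C$ independent of $s$ and $\kappa$. Averaging in $s$ bounds $M$ on $[\tau,\infty)$. Lemma \ref{known} gives the separation, at every time by continuity in $L^2$. \qed

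Integrating \eqref{AGG} with respect to the initial time also shows that \emph{every} weak solution satisfies
\begin{equation}\label{weighted}
\|\sqrt t\,M\|_{L^\infty(0,T)}^2+\int_0^Tt\|\nabla\phi_t\|^2\,dt\le C .
\end{equation}

\subsection{Continuous dependence and uniqueness}
Let $\nu>0$ be constant. If $v\in H^2\cap\V$, then $\Sigma:\nabla v$ vanishes on $\partial\Omega$, because there $\nabla\phi$ is tangential and $v=0$. Hence $\Sigma:\nabla v\in H_0^1$. By Lemma \ref{key} and \eqref{GN},
\begin{equation}\label{mult}
\|\nabla(\Sigma:\nabla v)\|\le CM\|Sv\|+CM^{3/2}\|\nabla v\|^{1/2}\|Sv\|^{1/2}.
\end{equation}
This allows us to pair the stress with temperatures measured in $H^{-1}$.

\begin{lemma}\label{yud}
For every weak solution there is $\beta\in L^2(0,T)$ such that $\int_I\|\nabla u\|_p\le p\|\beta\|_{L^2(I)}$ for all $p\ge2$ and all intervals $I\subset[0,T]$. The norm of $\beta$ is bounded in terms of $T$, $\overline{\phi_0}$ and the norms in Definition \ref{def}.
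\end{lemma}
\begin{proof}
Define $z(t)\in\V$ by $\nu(\nabla z,\nabla v)=(\lambda(\theta)\Sigma,\nabla v)$ for all $v\in\V$. Lemmas \ref{key} and \ref{stokes} give
\begin{equation}\label{z}
\|\nabla z\|_p\le CpM.
\end{equation}
Fix $v\in H^2\cap\V$ and $\tau>0$. By \eqref{weighted}, $\Sigma:\nabla v\in L^\infty(\tau,T;H_0^1)\cap H^1(\tau,T;L^1)$. Mollifying $\theta$ in time justifies the product rule
\begin{equation}\label{zt}
\nu(z_t,Sv)=\lambda'\langle\theta_t,\Sigma:\nabla v\rangle+(\lambda(\theta)\Sigma_t,\nabla v),\qquad\|\Sigma_t\|\le CM^{1/2}\|\nabla\phi_t\|.
\end{equation}
Together with \eqref{mult}, this shows that $z\in H^1(\tau,T;\Ls)$. The remainder $w=u-z\in L^2(0,T;\V)$ solves
\begin{equation}\label{w}
w_t+\nu Sw+\PP(u\cdot\nabla w)=-z_t+\PP(\theta\g-u\cdot\nabla z).
\end{equation}
The right side is in $L^2(\tau,T;\Ls)$, and $u\in L^4(Q_T)$. For this linear equation, weak solutions are unique and the Galerkin method gives strong solutions from data in $\V$. Hence $w\in L^2(\tau,T;H^2)\cap H^1(\tau,T;\Ls)$ for every $\tau>0$.

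Put $Z=t\|\nabla w\|^2$ and $D=t\|Sw\|^2$. Using $\sqrt tM\le C$ and \eqref{mult}--\eqref{zt}, we get
\begin{align*}
t|(z_t,Sw)|&\le C\|\theta_t\|_{-1}\big(D^{1/2}+(M^2Z)^{1/4}D^{1/4}\big)+C\sqrt t\|\nabla\phi_t\|(MZ)^{1/2},\\
t|(u\cdot\nabla u,Sw)|&\le C\|u\|_4\big(Z^{1/4}D^{3/4}+D^{1/2}\big).
\end{align*}
Testing \eqref{w} by $tSw$ therefore yields
\[
Z'+\nu D\le C(M^2+\|u\|_4^4)Z+C\big(1+\|\nabla w\|^2+\|u\|_4^2+\|\theta_t\|_{-1}^2+t\|\nabla\phi_t\|^2\big).
\]
Both expressions in parentheses are integrable on $(0,T)$. Also $\liminf_{t\to0}Z=0$, since $Z/t$ is integrable. Hence $\int_0^TD\le C$. By \eqref{GN},
\[
\|\nabla w\|_p\le C\sqrt p\;t^{1/p-1/2}\big(\|\nabla w\|+D^{1/2}\big).
\]
Since $\int_0^Tt^{2/p-1}dt\le Cp$, the Cauchy--Schwarz inequality and \eqref{z} prove the lemma with $\beta=C(M+\|\nabla w\|+D^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Estimate for $\|u\|_{\V'}$.} Testing by $v=S^{-1}u$ gives
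\begin{align*}
\frac12\ddt\|\nabla v\|^2+\nu\|u\|^2={}&(u_1\otimes u+u\otimes u_2,\nabla v)+(\lambda(\theta_1)(\Sigma_1-\Sigma_2),\nabla v)\\
&+\lambda'(\theta,\Sigma_2:\nabla v)+(\theta,\g\cdot v)=:I_1+I_2+I_3+I_4 .
\end{align*}
We have $|I_4|\le Cy$. By \eqref{GN}, Lemma \ref{key} and \eqref{mult},
\begin{align*}
|I_1|&\le C(\|u_1\|_4+\|u_2\|_4)\|u\|^{3/2}\|\nabla v\|^{1/2}\le\eps\|u\|^2+C(\|u_1\|_4^4+\|u_2\|_4^4)y,\\
|I_2|&\le C(M_1+M_2)^{1/2}\|\nabla\phi\|\|\nabla v\|\le\eps\|\nabla\phi\|^2+C(M_1+M_2)y,\\
|I_3|&\le C\|\theta\|_{-1}\big(M_2\|u\|+M_2^{3/2}\|\nabla v\|^{1/2}\|u\|^{1/2}\big)\le\eps\|u\|^2+CM_2^2y .
\end{align*}

\textbf{Estimate for $\|\theta\|_{-1}$.} Let $\psi=(-\Delta_D)^{-1}\theta$, so that $\|\nabla\psi\|_\infty\le CR$. Testing by $\psi$ and integrating the transport term by parts, we find
\[
\frac12\ddt\|\nabla\psi\|^2+(K_1(\theta_1)-K_2(\theta_2),\theta)=(\nabla u_1,\nabla\psi\otimes\nabla\psi)+(\theta_2u,\nabla\psi).
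\]
Since $K_1$ is nondecreasing,
\begin{equation}\label{thdiff}
\frac12\ddt\|\theta\|_{-1}^2\le C\|\nabla u_1\|_p\|\theta\|_{-1}^{2-2/p}+R\|u\|\|\theta\|_{-1}+C\max_{[-R,R]}|K_1-K_2|,
\end{equation}
with $C$ independent of $p\ge2$.

We add these estimates to \eqref{CHdiff} and fix $\eps$ small. This gives
\[
y'\le C\big(M_1^2+M_2^2+\|u_1\|_4^4+\|u_2\|_4^4\big)y+C\|\nabla u_1\|_p\,y^{1-1/p}.
\]
By Lemma \ref{yud}, we may apply Lemma \ref{ode}, taking for $J$ the first coefficient plus $C\beta^2$. This proves the estimate, and hence uniqueness. Each solution is thus the one constructed in Section 3.1, so the constants have the stated dependence.
\end{proof}

\section{Global Strong Solutions}
\subsection{The non-conducting case}
We prove Theorem \ref{T3}(i) by showing that the unique weak solution is regular. By \eqref{AGG} and Section 3.1, $M$ is bounded on $[0,\infty)$. The assertions on $\phi$ and $\mu$ then follow from \eqref{AGG}, \eqref{boot} and Lemma \ref{known}.

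In the proof of Lemma \ref{yud} we may now take $\tau=0$, and $w(0)\in\V$. So $w\in L^2(0,T;H^2)\cap H^1(0,T;\Ls)$. Consequently $u\in L^\infty(0,T;\V)\cap H^1(0,T;\Ls)$ and $\sup_{p\ge2}\|\nabla u\|_p/p\in L^2(0,T)$. By Morrey's inequality, $u$ is log-Lipschitz with a norm that is integrable in time. Its flow $\Phi_t$ preserves measure, and $\Phi_t^{\pm1}$ are uniformly H\"older continuous for $t\le T$. By \eqref{thdiff} and Lemma \ref{ode}, bounded solutions of the transport equation with drift $u$ are unique. Hence $\theta=\theta_0\circ\Phi_t^{-1}$.

It follows that $\lambda(\theta)\Sigma\in L^\infty(0,T;C^\alpha(\overline\Omega))$ for some $\alpha>0$. The map $G\mapsto\nabla z$ is bounded on $L^p$ and on $W^{1,p}$ for $1<p<\infty$ \cite[Section IV.6]{Galdi}. By interpolation it is bounded on $W^{\alpha/2,p}\supset C^\alpha$. Taking $p$ large gives $\nabla z\in L^\infty(Q_T)$.

Since $\theta_t=-\nabla\cdot(\theta u)$, identity \eqref{zt} gives
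\[
|(z_t,Sv)|\le C(\|u\|_3+\|\nabla\phi_t\|)\|v\|_{W^{2,3/2}},
\]
so $z_t\in L^2(0,T;L^3)$ by duality. Also $u\cdot\nabla u\in L^2(0,T;L^3)$. The Stokes semigroup is analytic in $L^3$ \cite{Giga}, and so $\|\nabla e^{-tS}f\|_\infty\le Ct^{-5/6}\|f\|_3$ by interpolation. Duhamel's formula for \eqref{w} gives $\nabla w\in L^1(0,T;L^\infty)$. Therefore $u\in L^1(0,T;W^{1,\infty})$, the flow is bi-Lipschitz, and $\theta\in L^\infty(0,T;W^{1,q})$. Finally $z\in L^\infty(0,T;H^2)$, so $u\in L^2(0,T;H^2)$. \qed

\subsection{The inviscid case}
We prove Theorem \ref{T3}(ii). Let $\X=W^{2,4}(\Omega;\mathbb R^2)$, with no boundary condition.

\subsubsection{The equations with a prescribed velocity}
\begin{lemma}\label{sep}
Let $T\le\infty$, and let $\phi$ solve \eqref{CH} on $[0,T)$ with regular $\phi_0$ and a drift $v(t)\in\Ls$. Suppose that $\|v(t)\|\le R$, that $\|v(t)-v(s)\|_{\X'}\le R|t-s|$, and that $\int_IM^2\le R$ on all intervals $I$ of length at most one. Then, on all such intervals,
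\[
\|M\|_{L^\infty(I)}+\int_I\|\nabla\phi_t\|^2\le C(R,\phi_0).
\]
\end{lemma}
\begin{proof}
For $0<h<1$ write $f^h=(f(\cdot+h)-f)/h$, and put $\psi=\N\phi^h$. Testing the equation for $\phi^h$ by $\psi$ gives
\[
\frac12\ddt\|\phi^h\|_*^2+\|\nabla\phi^h\|^2\le B\|\phi^h\|^2+(\phi^hv(\cdot+h),\nabla\psi)+(v^h,\PP(\phi\nabla\psi)).
\]
The projection gains a derivative, since $\curl\PP(\phi\nabla\psi)=\nabla^\perp\phi\cdot\nabla\psi$. By the div-curl estimate and Lemma \ref{known},
\[
\|\PP(\phi\nabla\psi)\|_\X\le C(1+\|\phi\|_{W^{2,4}})\|\psi\|_{W^{2,4}}\le CM\|\nabla\phi^h\|.
\]
With \eqref{interp} we obtain
\begin{equation}\label{dq}
\ddt\|\phi^h\|_*^2+\|\nabla\phi^h\|^2\le C(\|\phi^h\|_*^2+M^2).
\end{equation}
Since $\big|\|\phi_t\|_*-\|\nabla\mu\|\big|\le R$, the right side has bounded integral over unit intervals.

To bound the initial value, test \eqref{CH} by $\N(\phi-\phi_0)$ and use $(\mu-\mu_0,\phi-\phi_0)\ge-C\|\phi-\phi_0\|_*^2$. This gives
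\[
\frac12\ddt\|\phi-\phi_0\|_*^2\le C\|\phi-\phi_0\|_*^2+(\|\nabla\mu_0\|+R)\|\phi-\phi_0\|_*,
\]
and so $\|\phi^h(0)\|_*\le C$. Now integrate \eqref{dq} up to time $t$. We start from $0$ if $t\le1$, and otherwise from a time in $(t-1,t)$ at which $\|\phi^h\|_*\le C$. Letting $h\to0$ bounds $\|\phi_t\|_*$, hence $M$, as well as $\int_I\|\nabla\phi_t\|^2$.
\end{proof}

\begin{lemma}\label{temp}
Let $v\in L^\infty(0,T;\Ls\cap H^1)$ be H\"older continuous on $\overline{Q_T}$. Then \eqref{heat} with drift $v$ has a unique solution $\theta\in W_4^{2,1}(Q_T)$, with the following properties.
\begin{enumerate}
\item[(a)] $|\theta|\le\|\theta_0\|_\infty$, $\int_0^T\|\nabla\theta\|^2\le C$ and $\int_0^t\|\theta\|_{H^2}^2\le C(1+\int_0^t\|\nabla v\|^2)$, with $C$ independent of $v$.
\item[(b)] $\|\theta\|_{W_4^{2,1}}$ is bounded in terms of $\|v\|_{L^\infty(0,T;H^1)}$.
\item[(c)] $\int_0^T\|\nabla^2\theta\|_\infty$ is bounded in terms of this norm and the H\"older norm of $v$.
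\end{enumerate}
\end{lemma}
\begin{proof}
Replace $K(\theta_0)$ by $e^{\Delta_D/n}K(\theta_0)$. The data are then compatible, and a classical solution exists \cite[Theorem V.6.1]{LSU}. It suffices to prove the bounds for these solutions. Uniqueness follows from \eqref{thL2} below.

The first two bounds in (a) are the maximum principle and the $L^2$ estimate. The function $\Theta=K(\theta)$ solves
\begin{equation}\label{Theta}
\Theta_t+v\cdot\nabla\Theta=\kappa(\theta)\Delta\Theta,\qquad\Theta|_{\partial\Omega}=0.
\end{equation}
Test by $-\Delta\Theta$. On $\partial\Omega$ both $v\cdot\n$ and $v\cdot\nabla\Theta$ vanish, so $(v\cdot\nabla\Theta,\Delta\Theta)=-(\nabla v,\nabla\Theta\otimes\nabla\Theta)$. The inequality $\|\nabla\Theta\|_4^2\le C\|\Theta\|_\infty\|\Delta\Theta\|$ bounds this term by $C\|\nabla v\|\|\Delta\Theta\|$. It also gives $\|\theta\|_{H^2}\le C\|\Delta\Theta\|$. This proves (a).

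Since $v\in L^\infty(0,T;L^6)$, the De Giorgi--Nash estimate \cite[Theorem III.10.1]{LSU} bounds a H\"older norm of $\theta$. Maximal $L^4$ regularity \cite[Theorem IV.9.1]{LSU} then applies to \eqref{Theta}, because $H^2\subset W^{3/2,4}$. This proves (b).

Now $\Theta$ and the coefficients of \eqref{Theta} are bounded in $C^{\alpha,\alpha/2}(\overline{Q_T})$ for some $\alpha>0$. Apply the local Schauder estimates \cite[Theorem IV.10.1]{LSU} on cylinders of radius comparable to $\sqrt t$. In the interior we apply them to $\Theta$ minus its value at the centre, and at the boundary to $\Theta$ itself. They give $\|\nabla^2\Theta(t)\|_\infty\le Ct^{\alpha/2-1}$. As $\nabla\Theta\in L^4(0,T;L^\infty)$, (c) follows.
\end{proof}

We also use Yudovich's theorem \cite{Yud,Bardos} in its standard form. If $f\in L^1(0,T;L^2)$ and $\curl f\in L^1(0,T;L^\infty)$, then the Euler equations with force $f$ and datum $u_0$ have a unique solution with bounded vorticity. It satisfies
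\begin{equation}\label{euler}
\|u(t)\|\le\|u_0\|+\int_0^t\|f\|,\qquad\|\curl u(t)\|_p\le\|\curl u_0\|_p+\int_0^t\|\curl f\|_p\quad(2\le p\le\infty).
\end{equation}

\subsubsection{The fixed point argument}
Fix any $T>0$. Let $\mathcal K$ be the set of $v\in C([0,T];\Ls)$ such that, for all $s,t$,
\begin{gather*}
\|v(t)\|^2\le C_1e^{C_1t},\qquad\|v(t)-v(s)\|_{\X'}\le C_2|t-s|,\\
\|\curl v(t)\|^2\le C_3e^{C_3t},\qquad\|\curl v(t)\|_4\le C_4 .
\end{gather*}
Comparing point values with smooth local averages gives $\|f\|_\infty\le C(\eps^{1/2}\|f\|_{W^{1,4}}+\eps^{-4}\|f\|_{\X'})$ for $0<\eps<1$. So $\mathcal K$ is bounded in a H\"older space on $\overline{Q_T}$. It is therefore a nonempty compact convex subset of $C([0,T];\Ls)$.

Given $v\in\mathcal K$, solve \eqref{CH} and \eqref{heat} with drift $v$, and put $f=-\nabla\cdot(\lambda(\theta)\Sigma)+\theta\g$. Since $\curl\nabla\cdot\Sigma=-\nabla^\perp\mu\cdot\nabla\phi$,
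\begin{equation}\label{curlf}
|\curl f|\le C\big(|\Sigma||\nabla^2\theta|+|\nabla\theta|(1+|\nabla\Sigma|)+|\nabla\mu||\nabla\phi|\big).
\end{equation}
By \eqref{CHen}, Lemma \ref{sep}, \eqref{boot} and Lemma \ref{temp}(b), $\Sigma$ is bounded in $L^\infty(Q_T)$, and $\nabla\mu,\nabla\Sigma,\nabla\theta$ are bounded in $L^2(0,T;L^\infty)$. These bounds depend only on $C_1,C_2,C_3$, $T$ and the data. With Lemma \ref{temp}(b),(c) we get
\begin{equation}\label{curl4}
\int_0^T\|\curl f\|_4\le C(C_1,C_2,C_3),\qquad\int_0^T\|\curl f\|_\infty\le C(C_1,\dots,C_4).
\end{equation}
Let $u=\mathcal Fv$ be the Euler solution with force $f$. We choose the four constants in order so that $\mathcal F\mathcal K\subset\mathcal K$.

\textbf{Choice of $C_1$.} Lemma \ref{key} gives $\|f\|\le C(1+\|\nabla\theta\|)M$. By \eqref{euler}, Lemma \ref{temp}(a) and \eqref{CHen}, there is $C_1$ independent of $v$ with
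\[
\|u(t)\|^2\le C\Big(1+\int_0^tM^2\Big)\le C_1\Big(1+\int_0^t\|v\|^2\Big)\le C_1e^{C_1t}.
\]

\textbf{Choice of $C_2$.} On $\partial\Omega$ we have $u\cdot\n=0$ and $\Sigma\n=0$. Thus
\[
(u_t,\xi)=(u\otimes u+\lambda(\theta)\Sigma,\nabla\PP\xi)+(\theta\g,\PP\xi)\qquad(\xi\in\X).
\]
As $\PP$ is bounded on $\X\subset W^{1,\infty}$,
\begin{equation}\label{ut}
\|u_t\|_{\X'}\le C(1+\|u\|^2+\|\nabla\phi\|^2).
\end{equation}
The right side is bounded in terms of $C_1$, which determines $C_2$.

\textbf{Choice of $C_3$.} By \eqref{curlf}, Lemma \ref{key} and $\|\nabla\theta\|_4^2\le C\|\theta\|_{H^2}$, we have $\|\curl f\|\le C(M\|\theta\|_{H^2}+M^2)$. The integral $\int_0^TM^2$ is bounded in terms of $C_1$. So Lemma \ref{temp}(a) and \eqref{GN} give $C_3=C_3(C_1)$ with
\[
\|\curl u(t)\|^2\le C_3\Big(1+\int_0^t\|\curl v\|^2\Big)\le C_3e^{C_3t}.
\]

\textbf{Choice of $C_4$.} This constant is now given by \eqref{euler} and the first bound in \eqref{curl4}.

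Finally, $\mathcal F$ is continuous. If $v_n\to v$ in $\mathcal K$, the uniform bounds and uniqueness for \eqref{CH} and \eqref{heat} give $\phi_n\to\phi$ and $\theta_n\to\theta$ in $L^2(0,T;H^1)$. Hence $f_n\rightharpoonup f$ in $L^2(Q_T)$. Every limit point of $\mathcal Fv_n$ is then an Euler solution with force $f$, and it has bounded vorticity by \eqref{curl4}. So it equals $\mathcal Fv$. Schauder's theorem gives a fixed point. It has the regularity claimed, since $f$ and $u\cdot\nabla u$ belong to $L^\infty(0,T;L^2)$.

\subsubsection{Uniqueness}
Let $(u,\phi,\theta)$ be the difference of two solutions, and put $y=\|u\|^2+\|\phi\|^2+\|\theta\|^2$. Both $\phi_i$ are separated by Lemma \ref{known}, so $|W'(\phi_1)-W'(\phi_2)|\le C|\phi|$. Testing by $\phi$ gives
\[
\ddt\|\phi\|^2+\|\Delta\phi\|^2\le Cy.
\]
Since $W_4^{2,1}(Q_T)\subset L^\infty(0,T;W^{1,4})$, testing by $\theta$ gives
\begin{equation}\label{thL2}
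\ddt\|\theta\|^2+2c\|\nabla\theta\|^2\le C\big(\|\theta\|_4\|\nabla\theta_2\|_4+\|u\|\big)\|\nabla\theta\|\le c\|\nabla\theta\|^2+C(\|\theta\|^2+\|u\|^2).
\end{equation}
The bounds on $\nabla\phi_i$ and $\theta_i$ in $W^{1,4}$ imply $\|f_1-f_2\|\le C(\|\nabla\theta\|+\|\phi\|_{H^2})$. As $u$ is bounded, \eqref{GN} yields
\[
\ddt\|u\|^2\le Cp\|u\|^{2-2/p}+C(\|\nabla\theta\|+\|\phi\|_{H^2})\|u\|.
\]
Adding, we get $y'\le Cy+Cp\,y^{1-1/p}$. Lemma \ref{ode} gives $y(t)\le Cy(0)^\alpha$. This proves uniqueness, and the solutions for different $T$ form a global solution.

\subsubsection{Uniform-in-time estimates}
The drift drops out when \eqref{heat} is tested by $|\theta|^{p-2}\theta$. For $p=2$ we get $\|\theta(t)\|^2+\int_t^\infty\|\nabla\theta\|^2\le Ce^{-ct}$. Moser's iteration gives $\|\theta(t+1)\|_\infty\le C\|\theta(t)\|$, with $C$ independent of $u$. Hence $\vartheta=\|\nabla\theta\|+\|\theta\|_\infty$ belongs to $L^1\cap L^2(0,\infty)$.

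Identity \eqref{energy} holds with $\nu=0$. After an integration by parts, Lemma \ref{key} bounds its right side by $C\vartheta M\|u\|$. Thus
\[
\mathcal E'+\tfrac12\lambda_*\|\nabla\mu\|^2\le C(\vartheta+\vartheta^2)(1+\|u\|^2).
\]
By Gronwall's lemma, $\mathcal E$ is bounded and $\int_0^\infty\|\nabla\mu\|^2<\infty$. In view of \eqref{ut}, Lemma \ref{sep} applies with $T=\infty$. Lemma \ref{known} completes the proof of Theorem \ref{T3}. \qed

\section{Nonexistence without Dissipation}
We prove Theorem \ref{T4}. Let $m=\min\{s,r+\frac12\}$, and write $m=n+\sigma$ with $n\in\mathbb N$ and $\sigma\in[\frac32,\frac52)$. Choose a unit vector $\xi$ and a small disc $\mathcal O'\Subset\mathcal O$ around $x_0$ such that
\[
h_0=\nabla\theta_0\cdot\xi^\perp\qquad\text{and}\qquad q_0=-\lambda'(\nabla\phi^*\cdot\xi^\perp)(\nabla\phi^*\cdot\xi)
\]
do not vanish on $\overline{\mathcal O'}$, for every $\theta_0$ close to $\theta^*$ in $H^s$. There define $\gamma$ by $\gamma^2=ih_0q_0$ and $\operatorname{Re}\gamma\ge c>0$. We assume that a solution exists and derive a constraint on its data.

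\subsection{The differentiated system}
Put $\partial=\xi\cdot\nabla$, $D_t=\partial_t+u\cdot\nabla$, and
\[
P=\partial^n\theta\in H^\sigma,\qquad U=\partial^nu\in H^{\sigma-1/2},\qquad Q=\curl U\in H^{\sigma-3/2}.
\]
All spaces are over $\mathcal O$, and all bounds are uniform in $t$. Applying $\partial^n$ to the equations for $\theta$ and $\curl u$ gives
\begin{equation}\label{PQ}
D_tP=-U\cdot\nabla\theta+R_1,\qquad D_tQ=-\lambda'\Sigma_{ij}\partial_i^\perp\partial_jP+R_2,
\end{equation}
with $R_1\in H^\sigma$ and $R_2\in H^{\sigma-3/2}$. Indeed, $R_1$ consists of the products $\partial^ju\cdot\nabla\partial^{n-j}\theta$ with $0<j<n$. The remainder $R_2$ consists of $\g\cdot\nabla^\perp P$, the products $\partial^ju\cdot\nabla\partial^{n-j}\curl u$ with $0<j\le n$, and products of $\nabla^{n+2-j}\lambda(\theta)$ and $\nabla^j\Sigma$ with $0<j\le n+2$. We have $\theta\in H^m$, $u\in H^{m-1/2}$ and $\Sigma\in H^{m+1/2}$. The bounds follow because $H^{\alpha_1}\cdot H^{\alpha_2}\subset H^\tau$ whenever $\alpha_1,\alpha_2\ge\tau\ge0$ and $\alpha_1+\alpha_2>\tau+1$.

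Let $Y(t,\cdot)$ be the inverse of the flow of $u$, defined on the image of $\mathcal O'$. Set
\[
\zeta=\nabla(\xi\cdot Y),\qquad h=\frac{\nabla\theta\cdot\zeta^\perp}{|\zeta|^2},\qquad q=-\lambda'(\nabla\phi\cdot\zeta^\perp)(\nabla\phi\cdot\zeta).
\]
After reducing $T$, this image stays in $\mathcal O$, $|\zeta|\ge\frac12$, and $\phi$ is separated from $\pm1$. The functions $u,\theta,Y$ are bounded in $C^8$. By the equations, $\theta_t,Y_t$ are bounded in $C^7$ and $\phi_t$ is bounded in $H^{r-2}\subset C^6$. Hence $\zeta,h,q$ are bounded in $C^5$, and
\begin{equation}\label{freeze}
\|h-h_0(Y)\|_{C^3}+\|q-q_0(Y)\|_{C^3}\le Ct.
\end{equation}

\subsection{Oscillatory test functions}
For $k\ge1$ let $e_k=e^{ik\xi\cdot Y}$, so that $D_te_k=0$. For amplitudes $\beta$ compactly supported in the image of $\mathcal O'$, write $[f;\beta]=\int f\beta e_k\,dx$. Three integrations by parts and interpolation give
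\begin{equation}\label{osc}
|[f;\beta]|\le Ck^{-\tau}\|f\|_{H^\tau}\|\beta\|_{C^3},\qquad0\le\tau\le3.
\end{equation}
Decompose $\nabla\theta$ along $\zeta$ and $\zeta^\perp$. Use $ik\zeta e_k=\nabla e_k$ and $\nabla\cdot U=0$, and integrate by parts once. This gives
\[
[U\cdot\nabla\theta;\beta]=ik^{-1}[Q;h\beta]+O(k^{-\sigma-1/2}\|\beta\|_{C^5}).
\]
Two integrations by parts give
\[
[-\lambda'\Sigma_{ij}\partial_i^\perp\partial_jP;\beta]=-k^2[P;q\beta]+O(k^{1-\sigma}\|\beta\|_{C^5}).
\]
Therefore, by \eqref{PQ} and \eqref{osc}, the quantity $I=[P;\beta_1]+k^{-3/2}[Q;\beta_2]$ satisfies
\[
I'=[P;D_t\beta_1-\sqrt k\,q\beta_2]+k^{-3/2}[Q;D_t\beta_2-i\sqrt k\,h\beta_1]+O\big(k^{-\sigma}\|(\beta_1,\beta_2)\|_{C^5}\big).
\]
Given $\chi\in C_c^\infty(\mathcal O';\mathbb C)$, take
\[
\beta_1=\chi(Y)e^{-\sqrt k\,\gamma(Y)t},\qquad\beta_2=-(\gamma/q_0)(Y)\,\beta_1 .
\]
Then $D_t\beta_1=\sqrt k\,q_0(Y)\beta_2$ and $D_t\beta_2=i\sqrt k\,h_0(Y)\beta_1$. By \eqref{freeze} and \eqref{osc},
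\[
|I'(t)|\le Ck^{-\sigma}(1+\sqrt k\,t)^6e^{-c\sqrt k\,t}.
\]
Since $I(T)$ is exponentially small in $\sqrt k$, integration over $(0,T)$ gives
\begin{equation}\label{constraint}
I(0)=\int\Big(\partial^n\theta_0-k^{-3/2}\frac\gamma{q_0}\partial^n\curl u_0\Big)\chi e^{ik\xi\cdot x}\,dx=O(k^{-\sigma-1/2}).
\end{equation}

\subsection{Choice of the data}
Let $\psi\in H^\ell$ be real and supported in a fixed closed disc $\mathcal O''\subset\mathcal O'$. There are two cases.
\begin{itemize}
\item If $m=s$, take $\ell=s$, $(u_0,\theta_0)=(u^*,\theta^*+\psi)$, and $\chi=1$ near $\mathcal O''$.
\item If $m<s$, take $\ell=r+1$, $(u_0,\theta_0)=(u^*+\nabla^\perp\psi,\theta^*)$, and $\chi=q_0/\gamma$ near $\mathcal O''$.
\end{itemize}
The smooth parts of the data contribute $O(k^{-3})$ to \eqref{constraint}, and $\sigma+\frac12<3$. So in both cases the existence of a solution implies
\[
\sup_{k\ge1}k^{\ell+1/2}\Big|\int\psi e^{ik\xi\cdot x}\,dx\Big|<\infty .
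\]
As functionals of $\psi\in H^\ell$, these expressions have norm at least $ck^{1/2}$ for large $k$. This is seen by testing with a cutoff of $k^{-\ell}\cos(k\xi\cdot x)$. By the uniform boundedness principle, the supremum is infinite for some $\psi$, and hence for all its nonzero multiples. Small multiples give the required data. \qed

\appendix
\section{Proof of Lemma \ref{key}}
By Lemma \ref{known}, $\phi$ is separated and lies in $H^3$, which justifies the computations below. Put $f=\mu+B\phi$ and $\varrho=|\nabla\phi|$. Then $\|\nabla f\|+\|\varrho\|_{H^1}\le CM$ and
\[
-\Delta\nabla\phi+F''(\phi)\nabla\phi=\nabla f .
\]
Differentiating $\partial_\n\phi=0$ tangentially gives $|\nabla\phi\cdot\partial_\n\nabla\phi|\le c_0\varrho^2$ on $\partial\Omega$, with $c_0=c_0(\Omega)$. Test by $\zeta\nabla\phi$, where $0\le\zeta\in H^1$, and use $F''\ge0$:
\begin{equation}\label{A1}
\int_\Omega\zeta|\nabla^2\phi|^2+\frac12\int_\Omega\nabla\varrho^2\cdot\nabla\zeta\le\int_\Omega|\nabla f|\varrho\zeta+c_0\int_{\partial\Omega}\varrho^2\zeta .
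\end{equation}

\textbf{The $H^1$ bound.} Let $H=\|\varrho\nabla^2\phi\|$. Since $|\phi|\le1$,
\[
\|\varrho^3\|^2=-\int_\Omega\phi\,\nabla\cdot(\varrho^4\nabla\phi)\le C\|\varrho^3\|H,\qquad\text{so}\qquad\|\varrho\|_6^3\le CH .
\]
The trace inequality then gives
\[
\int_{\partial\Omega}\varrho^4\le C\int_\Omega(\varrho^4+\varrho^3|\nabla^2\phi|)\le C(H^{4/3}+H^{5/3}).
\]
Taking $\zeta=\varrho^2$ in \eqref{A1}, we find $H^2\le C(MH+H^{4/3}+H^{5/3})$. Hence $H\le CM$. This bounds $\|\nabla\Sigma\|$ and $\|\nabla\phi\|_6^3$.

\textbf{The $L^\infty$ bound.} Let $\varrho_\eps=(\varrho^2+\eps)^{1/2}$, and replace $\zeta$ by $\zeta/\varrho_\eps$ in \eqref{A1}. Since $|\nabla\varrho_\eps|\le|\nabla^2\phi|$, the limit $\eps\to0$ gives
\[
(\nabla\varrho,\nabla\zeta)\le(|\nabla f|,\zeta)+c_0\int_{\partial\Omega}\varrho\zeta .
\]
Fix a smooth positive function $\omega$ on $\overline\Omega$ with $\partial_\n\omega=-c_0\omega$. Replacing $\zeta$ by $\omega\zeta$ and integrating by parts removes the boundary term:
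\[
(\nabla(\omega\varrho),\nabla\zeta)\le(G,\zeta),\qquad G=\omega|\nabla f|-2\nabla\omega\cdot\nabla\varrho-\varrho\Delta\omega,\qquad\|G\|\le CM.
\]
The Neumann heat semigroup preserves positivity, and $\|e^{s\Delta}\|_{L^q\to L^\infty}\le Cs^{-1/q}$ for $s\le1$. Inserting $e^{\tau\Delta}\zeta$ and integrating over $0<\tau<s$ yields
\[
\omega\varrho\le e^{s\Delta}(\omega\varrho)+\int_0^se^{\tau\Delta}G\,d\tau\le C\big(s^{-1/6}M^{1/3}+s^{1/2}M\big).
\]
The choice $s=1/M$ gives $\|\varrho\|_\infty^2\le CM$. Finally, $\|\nabla\Sigma\|_4\le C\|\varrho\|_\infty\|\phi\|_{W^{2,4}}\le CM^{3/2}$. \qed

\section{Proof of Lemma \ref{stokes}}
This is the classical $L^\infty$--BMO argument, included for completeness. Assume $\|G\|_\infty\le1$, so that $\|\nabla z\|\le C$. Fix $x\in\overline\Omega$ and a small $r>0$, and write $\Omega_r=\Omega\cap B_r(x)$. Split $G=\sum_{j\ge0}G_j$, where $G_0$ is the restriction to $\Omega_{2r}$ and, for $j\ge1$, $G_j$ is the restriction to $\Omega_{2^{j+1}r}\setminus\Omega_{2^jr}$. The corresponding solutions satisfy $\|\nabla z_j\|\le C2^jr$.

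For $j\ge1$, $z_j$ solves the homogeneous Stokes system in $\Omega_{2^jr}$ and vanishes on $\partial\Omega$. The rescaled interior and boundary estimates \cite[Sections IV.4--IV.5]{Galdi} give
\[
\|\nabla^2z_j\|_{L^\infty(\Omega_r)}\le C(2^jr)^{-2}\|\nabla z_j\|\le C(2^jr)^{-1}.
\]
So the mean oscillation of $\nabla z$ on $\Omega_r$ is at most $Cr^{-1}\|\nabla z_0\|+C\sum_{j\ge1}2^{-j}\le C$. The John--Nirenberg inequality gives $\|\nabla z\|_p\le Cp$. \qed

\begin{thebibliography}{99}
\bibitem{Abels} H. Abels, On a diffuse interface model for two-phase flows of viscous, incompressible fluids with matched densities, Arch. Ration. Mech. Anal. 194 (2009), 463--506.
\bibitem{AGG} H. Abels, H. Garcke, A. Giorgini, Global regularity and asymptotic stabilization for the incompressible Navier-Stokes-Cahn-Hilliard model with unmatched densities, Math. Ann. 389 (2024), 1267--1321.
\bibitem{Bardos} C. Bardos, Existence et unicit\'e de la solution de l'\'equation d'Euler en dimension deux, J. Math. Anal. Appl. 40 (1972), 769--790.
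\bibitem{BJ} F. Ben Belgacem, P.-E. Jabin, Compactness for nonlinear continuity equations, J. Funct. Anal. 264 (2013), 139--168.
\bibitem{Chae} D. Chae, Global regularity for the 2D Boussinesq equations with partial viscosity terms, Adv. Math. 203 (2006), 497--513.
\bibitem{Chen} L. Chen, Global well-posedness for a two-dimensional Navier-Stokes-Cahn-Hilliard-Boussinesq system with singular potential, arXiv:2307.09687.
\bibitem{CW} L. Chen, H. Wu, Global weak solutions of a Navier-Stokes-Cahn-Hilliard system for incompressible two-phase flows with thermo-induced Marangoni effects, Adv. Differential Equations 31 (2026), 989--1046.
\bibitem{DP} R. Danchin, M. Paicu, The Leray and Fujita-Kato theorems for the Boussinesq system with partial viscosity, arXiv:0806.4083.
\bibitem{Galdi} G. P. Galdi, An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems, 2nd ed., Springer, 2011.
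\bibitem{Giga} Y. Giga, Analyticity of the semigroup generated by the Stokes operator in $L_r$ spaces, Math. Z. 178 (1981), 297--329.
\bibitem{GGW} A. Giorgini, M. Grasselli, H. Wu, On the mass-conserving Allen-Cahn approximation for incompressible binary fluids, arXiv:2005.07236.
\bibitem{GMT} A. Giorgini, A. Miranville, R. Temam, Uniqueness and regularity for the Navier-Stokes-Cahn-Hilliard system, SIAM J. Math. Anal. 51 (2019), 2535--2574.
\bibitem{GP} M. Grasselli, A. Poiatti, The Cahn-Hilliard-Boussinesq system with singular potential, Commun. Math. Sci. 20 (2022), 897--946.
\bibitem{HW} J. He, H. Wu, Global well-posedness of a Navier-Stokes-Cahn-Hilliard system with chemotaxis and singular potential in 2D, J. Differential Equations 297 (2021), 47--80.
\bibitem{HKR} T. Hmidi, S. Keraani, F. Rousset, Global well-posedness for a Boussinesq-Navier-Stokes system with critical dissipation, J. Differential Equations 249 (2010), 2147--2174.
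\bibitem{HL} T. Y. Hou, C. Li, Global well-posedness of the viscous Boussinesq equations, Discrete Contin. Dyn. Syst. 12 (2005), 1--12.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasilinear Equations of Parabolic Type, Amer. Math. Soc., 1968.
\bibitem{LLT} A. Larios, E. Lunasin, E. S. Titi, Global well-posedness for the 2D Boussinesq system with anisotropic viscosity and without heat diffusion, J. Differential Equations 255 (2013), 2636--2654.
\bibitem{Met} G. M\'etivier, Remarks on the well-posedness of the nonlinear Cauchy problem, Contemp. Math. 368 (2005), 337--356.
\bibitem{SLX} P. Sun, C. Liu, J. Xu, Phase field model of thermo-induced Marangoni effects in the mixtures and its numerical simulations with mixed finite element method, Commun. Comput. Phys. 6 (2009), 1095--1117.
\bibitem{Yud} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963), 1032--1066.
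\bibitem{Zhao} K. Zhao, Global regularity for a coupled Cahn-Hilliard-Boussinesq system on bounded domains, Quart. Appl. Math. 69 (2011), 331--356.
\end{thebibliography}
\end{document}
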